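\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,cite,fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\dv}{div}

\title{Small order limit of sign-changing solutions to\\ fractional Dirichlet sublinear-type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
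We classify the limits as $s\to0^+$ of arbitrary solutions to the Dirichlet problem for $(-\Delta)^su=f(u)$ in a bounded Lipschitz domain, where $f$ is an odd $C^1$ nonlinearity of sublinear type, such as the Allen--Cahn nonlinearity. Nothing is assumed about the sign, the energy, or the Morse index of the solutions. Along a subsequence, $|u_s|$ always converges to a constant, and only two behaviors are possible. Either $u_s$ converges weakly to zero, or it converges strongly to a two-valued function whose phases are stationary for a perimeter of order zero. In the latter case no energy is lost at the level of the logarithmic Laplacian, and the nodal sets converge in the Hausdorff distance, up to the boundary. Both behaviors occur in every domain, with infinitely many different interfaces. The main tool is an approximate Hamiltonian identity that holds in every dimension.
\end{abstract}

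\section{Introduction}

Let $N\geq1$ and let $\Omega\subset\R^N$ be a bounded connected open set with Lipschitz boundary. We consider solutions, of any sign, of
\begin{align}\label{eq}
(-\Delta)^su=f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\R^N\setminus\Omega,
\end{align}
where $(-\Delta)^s$ is the operator with Fourier symbol $|\xi|^{2s}$ and
\begin{align}\label{hyp}
f\in C^1(\R)\text{ is odd},\qquad tf'(t)<f(t)\ \text{ for }t>0,\qquad f(a)=a\ \text{ for some }a>0.
\end{align}
Thus $f(t)/t$ decreases on $(0,\infty)$ and $k:=f'(0)>1$. The model is $f(u)=ku-|u|^{p-1}u$ with $k,p>1$, which includes the logistic and the Allen--Cahn nonlinearities. By a \emph{solution} we always mean a bounded weak solution.

The behavior of Dirichlet problems as $s\to0^+$ has been studied for linear equations in \cite{CW,FJW,JSW}, for least energy solutions of superlinear equations in \cite{HS}, and for positive solutions of sublinear-type equations by Angeles and Salda\~na \cite{AS}. For the model nonlinearity, \cite[Theorem 1.4]{AS} states that the positive solution converges to the constant $a$. The limit of \emph{sign-changing} solutions is left there as an open problem; the authors point out that not even a candidate profile is known, and that one would need to understand the nodal set.

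The difficulty is twofold. The formal limit equation $u=f(u)$ is solved by every measurable function with values in $\{0,\pm a\}$, so it does not locate the nodal set. Moreover, it need not hold at all, because solutions may oscillate at frequencies of size $e^{c/s}$, where $(-\Delta)^s$ is far from the identity.

In this paper we solve this problem for all solutions of \eqref{eq}. Let $F(t):=\int_0^tf$, and define the energy and the renormalized energy by
\begin{align*}
J_s(u):=\frac12\int_{\R^N}|\xi|^{2s}|\widehat u|^2\,d\xi-\int_\Omega F(u)\,dx,\qquad \cI_s(u):=\frac{J_s(u)-J_s(a\chi_\Omega)}{s}.
\end{align*}
The \emph{perimeter of order zero} of a measurable set $E\subset\Omega$, relative to $\Omega$, is
\begin{align*}
\cP(E):=\int_E\int_{\Omega\setminus E}\frac{dx\,dy}{|x-y|^N}.
\end{align*}
We call $E$ \emph{stationary} if $\cP(E)<\infty$ and $\frac{d}{dt}\big|_{t=0}\cP((\mathrm{id}+tX)(E))=0$ for all $X\in C_c^\infty(\Omega;\R^N)$. At a smooth point $x$ of $\partial E\cap\Omega$ this says that $\mathrm{p.v.}\int_\Omega(\chi_E-\chi_{\Omega\setminus E})(y)|x-y|^{-N}dy=0$. Finally, $\mathbb H(\Omega)$ is the energy space of the logarithmic Laplacian (see Section \ref{sec:not}) and $c_N:=\pi^{-N/2}\Gamma(\frac N2)$. Our main result is the following dichotomy.

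\begin{theorem}\label{thm:main}
Assume \eqref{hyp}, let $s_n\to0^+$, and let $u_n$ be any solution of \eqref{eq} with $s=s_n$. After passing to a subsequence, exactly one of the following holds.
\begin{itemize}
\item[(A)] There is a stationary set $E\subset\Omega$ such that $\cI_{s_n}(u_n)\to2c_Na^2\cP(E)$ and
\begin{align*}
u_n\to u_0:=a(\chi_E-\chi_{\Omega\setminus E})\qquad\text{in $\mathbb H(\Omega)$ and in $L^q(\Omega)$ for all $1\leq q<\infty$.}
\end{align*}
\item[(B)] $\cI_{s_n}(u_n)\to\infty$ and there is a constant $b\in[0,a]$ such that
\begin{align*}
u_n\rightharpoonup0\ \text{ weakly}\quad\text{and}\quad|u_n|\to b\ \text{ strongly}\qquad\text{in $L^q(\Omega)$ for all $1\leq q<\infty$.}
\end{align*}
The constant $b$ is determined by $\lim_{n\to\infty}J_{s_n}(u_n)=|\Omega|\big(\frac12bf(b)-F(b)\big)$.
\end{itemize}
\end{theorem}

In particular, a nonzero weak limit is automatically a strong limit, and it does not vanish on any set of positive measure. Solutions cannot oscillate in one part of $\Omega$ and approach $\pm a$ in another. If they oscillate, they do so everywhere with the same amplitude $b$, and for $b>0$ each sign asymptotically occupies half of every ball in $\Omega$, so that the nodal sets become dense. The next result describes the nodal sets in case (A).

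\begin{theorem}\label{thm:nodal}
Assume that (A) holds. Let $Z_n$ be the closure of $\{x\in\Omega:u_n(x)=0\}$, and let $\Gamma$ be the compact set of those $x\in\overline\Omega$ such that every ball centered at $x$ meets both $E$ and $\Omega\setminus E$ in positive measure. Then $|\Gamma|=0$ and
\begin{align*}
u_n=u_0+O(s_n)\qquad\text{in }L^\infty_{\rm loc}(\Omega\setminus\Gamma).
\end{align*}
If $\Gamma=\emptyset$, then $u_0=\pm a\chi_\Omega$ and $Z_n=\emptyset$ for large $n$. Otherwise, $Z_n\to\Gamma$ in the Hausdorff distance. In particular, if all the $u_n$ change sign, then so does $u_0$.
\end{theorem}

Stationarity is a strong restriction on the limit. For instance, if $\Omega=(-1,1)$ and $E=(-t,t)$ with $0<t<1$, then $\frac d{dt}\cP(E)=2\ln\frac{1-t^2}{4t^2}$, so the nodes must converge to $\pm1/\sqrt5$, whatever $f$ is. Our last theorem shows that both alternatives, and all amplitudes, occur in every domain.

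\begin{theorem}\label{thm:ex}
Assume \eqref{hyp} and let $s_n\to0^+$. There are $m_0,C>0$ such that, for every integer $m\geq m_0$, a sequence of solutions satisfies (A), along a subsequence, with a set $E_m$ for which
\begin{align*}
\Big|\cP(E_m)-\frac{|B_1||\Omega|}{4}\ln m\Big|\leq C.
\end{align*}
Moreover, for every $b\in[0,a]$, a sequence of nontrivial solutions satisfies (B) with this $b$.
\end{theorem}

Hence $\Omega$ contains infinitely many stationary sets. The three theorems also show that least energy nodal solutions fall in case (A) and have a sign-changing limit.

The closest earlier result is due to Millot, Sire, and Wang \cite{MSW}. For \emph{fixed} $s<\frac12$ and under an energy bound, they show that solutions of $(-\Delta)^su+\eps^{-2s}W'(u)=0$ converge as $\eps\to0$ to stationary nonlocal minimal surfaces, together with their energies and level sets; see \cite{HT} for $s=1$. Case (A) and Theorem \ref{thm:nodal} are small order counterparts of their theorem. Their compactness argument uses Marstrand's theorem with the noninteger exponent $N-2s$, which is lost as $s\to0$. In the small order limit, the leading order $\Gamma$-limit of the Allen--Cahn energy is discussed in \cite[Section 6]{AB}, first order $\Gamma$-limits of fractional perimeters and seminorms are obtained in \cite{DNP,CDKNP,DPPP}, and a compactness theory for stable minimal cones is developed in \cite{T}. The functional $\cP$ appears in \cite{DPPP}. These results do not apply to general critical points, and we know of no earlier form of the dichotomy in Theorem \ref{thm:main}.

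Let us describe the proof. By Balakrishnan's formula \cite{B}, $(-\Delta)^su=\int_0^\infty(u-v_\lambda)\,d\lambda$, where $v_\lambda$ is an average of $u$ at a scale close to $\lambda^{-1/(2s)}$. We show that
\begin{align}\label{H}
H(x):=\frac12\int_0^\infty(u(x)-v_\lambda(x))^2\,d\lambda-F(u(x))
\end{align}
is constant in $\Omega$ up to an error of order $s$ (Proposition \ref{prop:H}). Exact Hamiltonian identities in dimension one are due to Cabr\'e and Sol\`a-Morales \cite{CSM} and to Cabr\'e and Sire \cite{CS}. In higher dimensions one only has a divergence-free stress-energy tensor, and the point is that its anisotropic part is $O(s)$. The resolvent formula is used in a related way for virial identities in \cite{BHL}.

The scales with parameter in $(0,\lambda)$ act on the finer ones as an external field $\phi_\lambda=\int_0^\lambda v_\ell\,d\ell$ that tilts a double-well potential. We deduce from the near constancy of $H$ that, at most points, this field almost vanishes at the scale where the oscillations of $u$ stop. The conclusion is modeled on optional stopping. If $v_\lambda$ were a martingale with final value $u$ and $\tau$ were a stopping time, then $\mathbb E[u\phi_\tau]=\mathbb E\int_0^\tau v_\lambda^2\,d\lambda$, so $\phi_\tau=0$ would force all coarser averages to vanish.

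Three questions are not addressed here: the smoothness of $\Gamma$, whether every stationary set is a limit of solutions, and the non-Lipschitz power $|u|^{p-2}u$ with $p<2$, for which nodal solutions may lack the regularity used in Proposition \ref{prop:H}.

Section \ref{sec:not} collects notation and standard facts. The Hamiltonian estimate and its first consequences are in Section \ref{sec:aux}. Theorems \ref{thm:main}, \ref{thm:nodal}, and \ref{thm:ex} are proved in Sections \ref{sec:dich}, \ref{sec:nodal}, and \ref{sec:ex}, respectively.

\section{Notation}\label{sec:not}

Positive constants $c,C$ depend only on $N,\Omega,f$ and on parameters that we indicate, and $s\in(0,\frac1{16})$ is assumed small in terms of the same quantities. We write $|\cdot|_q$ for the norm of $L^q(\R^N)$, $\langle\cdot,\cdot\rangle$ for the product of $L^2(\R^N)$, and $\cM$ for the Hardy--Littlewood maximal operator. We set $M:=2a$, $d(x):=\operatorname{dist}(x,\partial\Omega)$, and $\Omega_r(x):=\Omega\cap B_r(x)$.

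Since $\Omega$ is a bounded Lipschitz domain, the following hold.
\begin{itemize}
\item[(G1)] $|\Omega_r(x)|\geq cr^N$ for $x\in\overline\Omega$ and $0<r\leq1$.
\item[(G2)] $|\{y\in B_r(x):d(y)\leq\rho\}|\leq C\rho r^{N-1}$ for $x\in\R^N$ and $\rho,r>0$.
\item[(G3)] For $x\in\overline\Omega$ and $r>0$ there is a connected open set $U$, with $\Omega_r(x)\subset U\subset\Omega_{Cr}(x)$, such that every $h\in C_c^\infty(U)$ with zero mean equals $\dv X$ for some $X\in C_c^\infty(U;\R^N)$ with $|DX|_2\leq C|h|_2$.
\end{itemize}
Property (G3) is Bogovski\u\i's theorem \cite[Section III.3]{Ga}. One takes $U=\Omega$ unless $r$ is small. For small $r$ one takes a ball, or the part of $\Omega$ in a coordinate cylinder, which is star-shaped with respect to a ball of radius comparable to $r$.

Let $\cH^s_0(\Omega):=\{z\in H^s(\R^N):z=0\text{ outside }\Omega\}$ and $\|z\|_s^2:=\int|\xi|^{2s}|\widehat z|^2$. The kernel of $(-\Delta)^s$ is $c_{N,s}|x-y|^{-N-2s}$, where $c_{N,s}=sc_N(1+\rho_Ns+o(s))$ for a constant $\rho_N\in\R$, and $c_N|\mathbb S^{N-1}|=2$. For $z\in\cH^s_0(\Omega)$,
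\begin{align}
\|z\|_s^2&=\frac{c_{N,s}}2\iint_{\Omega\times\Omega}\frac{(z(x)-z(y))^2}{|x-y|^{N+2s}}+\int_\Omega\kappa_sz^2\label{split1}\\
&=\frac{c_{N,s}}2\iint_{|x-y|\leq1}\frac{(z(x)-z(y))^2}{|x-y|^{N+2s}}+\frac{c_{N,s}}{sc_N}|z|_2^2-c_{N,s}\iint_{|x-y|>1}\frac{z(x)z(y)}{|x-y|^{N+2s}},\label{split2}
\end{align}
where $\kappa_s(x):=c_{N,s}\int_{\R^N\setminus\Omega}|x-y|^{-N-2s}dy$. Note that $\kappa_s\geq1-Cs$ in $\Omega$ and that $\kappa_s=1+O(s)$ in $C^1_{\rm loc}(\Omega)$. Solutions of \eqref{eq} belong to $C(\R^N)\cap C^1(\Omega)$, by boundary H\"older regularity and an interior bootstrap \cite[Chapter 2]{FR}.

Following \cite{CW}, $\mathbb H(\Omega)$ is the Hilbert space of those $z\in L^2(\R^N)$ that vanish outside $\Omega$ and satisfy
\begin{align*}
\|z\|^2:=\frac{c_N}2\iint_{|x-y|\leq1}\frac{(z(x)-z(y))^2}{|x-y|^N}<\infty.
\end{align*}
It embeds compactly in $L^2(\Omega)$. The quadratic form of the logarithmic Laplacian is
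\begin{align*}
\cE_L(z):=\|z\|^2+\rho_N|z|_2^2-c_N\iint_{|x-y|>1}\frac{z(x)z(y)}{|x-y|^N}.
\end{align*}

For $\lambda\in[1,k)$ let $\beta(\lambda)\in(0,a]$ solve $f(\beta)=\lambda\beta$, and let $\beta(k):=0$. We set
\begin{align*}
w(\lambda):=\min_{t\in\R}\Big(\frac\lambda2t^2-F(t)\Big),\qquad W(t):=\frac{t^2}2-F(t)-w(1)\geq0.
\end{align*}
The minimum is attained exactly at $\pm\beta(\lambda)$. The function $w$ is concave and strictly increasing on $[1,k]$, with $w'=\beta^2/2$ and $w(k)=0$. We have
\begin{align}\label{Jsplit}
J_s(z)=|\Omega|w(1)+\int_\Omega W(z)+\frac12\big(\|z\|_s^2-|z|_2^2\big),
\end{align}
and therefore, by \eqref{split2},
\begin{align}\label{Jchi}
J_s(a\chi_\Omega)=|\Omega|w(1)+\frac s2\cE_L(a\chi_\Omega)+o(s).
\end{align}

\section{Auxiliary lemmas}\label{sec:aux}

In this section $u$ is an arbitrary solution of \eqref{eq}.

\subsection{Uniform bounds}

\begin{lemma}\label{lem:bd}
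We have $|u|_\infty\leq a+Cs\leq M$ and $|\Omega|w(1)-Cs\leq J_s(u)\leq0$. In particular, $\cI_s(u)\geq-C$.
\end{lemma}
\begin{proof}
Since $f(t)/t$ has negative derivative at $a$, there is $t=a+Cs$ with $f(t)/t<\inf_\Omega\kappa_s$. Testing \eqref{eq} with $(u-t)_+$ and using the bilinear version of \eqref{split1}, we get $\int\kappa_su(u-t)_+\leq\frac{f(t)}t\int u(u-t)_+$. Hence $u\leq t$, and the same applies to $-u$. The lower energy bound follows from \eqref{split1} and \eqref{Jsplit}. Finally,
\begin{align}\label{Jsol}
J_s(u)=\int_\Omega\Big(\frac12uf(u)-F(u)\Big),
\end{align}
and the integrand is negative where $u\neq0$, by \eqref{hyp}.
\end{proof}

Let $R_r:=(1-r^2\Delta)^{-1}$. This is the convolution with $r^{-N}G(\cdot/r)$, where the Bessel kernel $G$ is positive, radially decreasing, and has integral one. Both $G$ and $\nabla G$ are integrable and decay exponentially, $G\in L^{2N/(2N-1)}(\R^N)$, and $|\nabla G(\cdot+h)-\nabla G|_1\leq C|h|^{1/2}$. Also, $|R_rz|\leq\cM z$. For $\ell>0$ put
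\begin{align*}
r_\ell:=\Big(\frac{\sin\pi s}{\pi s\,\ell}\Big)^{\frac1{2s}},\qquad v_\ell:=R_{r_\ell}u,\qquad\text{so that}\qquad u-v_\ell=-r_\ell^2\Delta v_\ell.
\end{align*}
Larger values of $\ell$ correspond to finer scales. The substitution
\begin{align}\label{subst}
\rho=r_\ell,\qquad|d\ell|=\tfrac{2\sin\pi s}{\pi}\rho^{-1-2s}\,d\rho
\end{align}
gives
\begin{align}\label{bala}
\int_0^\infty\frac{r_\ell^2|\xi|^2}{1+r_\ell^2|\xi|^2}\,d\ell=|\xi|^{2s},\qquad\int_0^\infty\frac{r_\ell^2|\xi|^2}{(1+r_\ell^2|\xi|^2)^2}\,d\ell=s|\xi|^{2s};
\end{align}
the second formula follows by differentiating the first. For $\lambda\in[1,k]$ we have $r_\lambda\leq r_1\in[\frac12,1]$, $r_\lambda^{-2s}\leq C$, and
\begin{align}\label{scales}
\int_\lambda^\infty\Big(\frac{r_\ell}{r_\lambda}\Big)^{1/2}d\ell+\int_0^\lambda\Big(\frac{r_\lambda}{r_\ell}\Big)^{1/2}d\ell\leq Cs.
\end{align}
The properties of $G$ imply that
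\begin{align}\label{vb}
|v_\ell|\leq\min\{M,Cr_\ell^{-1/2}\},\qquad r_\ell|\nabla v_\ell|\leq C,\qquad r_\ell|\nabla v_\ell(x)-\nabla v_\ell(y)|\leq C\Big(\frac{|x-y|}{r_\ell}\Big)^{1/2}.
\end{align}
Since $u\in C^1(\Omega)$, we also have, with a constant depending on $u$,
\begin{align}\label{qual}
|u-v_\ell|+r_\ell|\nabla v_\ell|=O(\min\{1,r_\ell\})\qquad\text{locally uniformly in }\Omega.
\end{align}
This bound is integrable in $\ell$, so \eqref{eq} reads $\int_0^\infty(u-v_\ell)\,d\ell=f(u)$ at every point of $\Omega$.

We separate the coarse scales from the fine ones by setting, for $x\in\R^N$ and $\lambda\geq0$,
\begin{gather*}
\phi_\lambda:=\int_0^\lambda v_\ell\,d\ell,\qquad D_\lambda:=\int_\lambda^\infty(u-v_\ell)^2\,d\ell,\qquad\sigma_\lambda:=\int_\lambda^\infty r_\ell^2|\nabla v_\ell|^2\,d\ell,\\
Q_{x,\lambda}(t):=\frac12\int_0^\lambda(t-v_\ell(x))^2\,d\ell-F(t)=\frac\lambda2t^2-F(t)-\phi_\lambda(x)t+\frac12\int_0^\lambda v_\ell(x)^2\,d\ell.
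\end{gather*}
Then \eqref{H} and the equation become
\begin{align}\label{HQ}
H(x)=Q_{x,\lambda}(u(x))+\frac12D_\lambda(x),\qquad Q'_{x,\lambda}(u(x))+\int_\lambda^\infty(u-v_\ell)(x)\,d\ell=0\qquad(x\in\Omega).
\end{align}
We write $\bar H:=\fint_\Omega H$ and $H_{x,r}:=\fint_{\Omega_r(x)}H$.

\begin{lemma}\label{lem:basic}
Let $\lambda\in[1,k]$, $r=r_\lambda$, $x,y\in\R^N$, and $|t|\leq M$. Then
\begin{itemize}
\item[(i)] $\int_0^1|v_\ell(x)|\,d\ell\leq Cs$;
\item[(ii)] $|\phi_\lambda(x)-\phi_\lambda(y)|+|Q_{x,\lambda}(t)-Q_{y,\lambda}(t)|\leq Cs|x-y|/r$;
\item[(iii)] $\int_{B_{2r}(x)\setminus\Omega}D_\lambda\leq Csr^N$ and $\int_{\R^N\setminus\Omega}(D_\lambda+\sigma_\lambda)\leq Csr$;
\item[(iv)] $J_s(u)-Cs\leq|\Omega|\bar H\leq J_s(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
Items (i) and (ii) follow from \eqref{scales} and \eqref{vb}. Outside $\Omega$ we have $|v_\ell|+r_\ell|\nabla v_\ell|\leq M\int_{|z|\geq d/r_\ell}(G+|\nabla G|)\,dz$. For $\ell\geq\lambda$, Fubini's theorem and (G2) bound the integral of the right side by $Cr_\ell r^{N-1}$ over $B_{2r}(x)$, and by $Cr_\ell$ over $\R^N$. Now (iii) follows from \eqref{scales}.

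Since $\langle u,u-v_\ell\rangle=|u-v_\ell|_2^2+r_\ell^2|\nabla v_\ell|_2^2$, the formulas \eqref{bala} give $\int_{\R^N}(D_0+\sigma_0)=\|u\|_s^2$ and $\int_{\R^N}\sigma_0=s\|u\|_s^2$. Hence
\begin{align*}
J_s(u)-|\Omega|\bar H=\frac s2\|u\|_s^2+\frac12\int_{\R^N\setminus\Omega}D_0.
\end{align*}
Here $\|u\|_s^2=\int uf(u)\leq C$. The last integral is at most $Cs$ by (iii), (i), and $|v_\ell|_2^2\leq\langle u,v_\ell\rangle$.
\end{proof}

\subsection{An approximate Hamiltonian identity}

\begin{proposition}\label{prop:H}
Let $x\in\overline\Omega$, $\lambda\in[1,k]$, $r=r_\lambda$, and $T\geq1$. Then
\begin{align}\label{Hloc}
\int_{B_{Tr}(x)}\sigma_\lambda^2+\int_{\Omega_{Tr}(x)}|H-H_{x,r}|^2\leq C_Ts^2r^N.
\end{align}
In particular, taking $\lambda=1$ and $T$ large,
\begin{align}\label{Hglob}
\|\sigma_1\|_{L^2(\Omega)}+\|H-\bar H\|_{L^2(\Omega)}\leq Cs.
\end{align}
\end{proposition}
\begin{proof}
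\emph{Step 1: the bound for $\sigma_\lambda$.} For $\theta\in[0,\frac12]$ let $g_\theta(z):=\big(\int_0^\infty\rho^{-2\theta}|\rho\nabla R_\rho z|^2\frac{d\rho}\rho\big)^{1/2}$. The multiplier $\xi\mapsto\big(\rho\xi\,|\rho\xi|^{-\theta}(1+\rho^2|\xi|^2)^{-1}\big)_{\rho>0}$ takes values in $L^2(d\rho/\rho)$, and its derivatives of order $j$ have norm at most $C_j|\xi|^{-j}$, uniformly in $\theta$. The Hilbert-valued Mikhlin theorem \cite[Theorem 6.1.6]{BL} gives $|g_\theta(z)|_4\leq C|(-\Delta)^{\theta/2}z|_4$. By \eqref{subst} and the Cauchy--Schwarz inequality,
\begin{align}\label{LP}
\Big|\int_0^\infty r_\ell^2|\nabla R_{r_\ell}z|^2\,d\ell\Big|_2\leq2s\,|g_0(z)g_{2s}(z)|_2\leq Cs\,|z|_4\,|(-\Delta)^sz|_4.
\end{align}

Away from $\partial\Omega$, the distribution $(-\Delta)^su\in H^{-s}(\R^N)$ agrees with a function in $L^2(\R^N)$ bounded by $C(1+d^{-2s})$: use the equation in $\Omega$ and the integral formula outside. The two agree on all of $\R^N$, because $C_c^\infty(\R^N\setminus\partial\Omega)$ is dense in $H^s(\R^N)$ for $s<\frac12$.

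Let $\eta\in C_c^\infty(B_{3Tr}(x))$ satisfy $0\leq\eta\leq1$, $\eta=1$ on $B_{2Tr}(x)$, and $|\nabla\eta|\leq C/r$. Since $c_{N,s}\leq Cs$,
\begin{align*}
|(-\Delta)^s(\eta u)-\eta(-\Delta)^su|(y)\leq Cs\int_{\R^N}\frac{|\eta(y)-\eta(z)|}{|y-z|^{N+2s}}\,dz\leq C_Tr^{-2s}\Big(1+\frac{|y-x|}r\Big)^{-N}.
\end{align*}
By (G2), $\int_{B_{3Tr}(x)}d^{-8s}\leq C_Tr^{N-8s}$. As $r^{-2s}\leq C$, we obtain $|\eta u|_4+|(-\Delta)^s(\eta u)|_4\leq C_Tr^{N/4}$, and we apply \eqref{LP} to $z=\eta u$. The remaining part of $u$ satisfies $r_\ell|\nabla R_{r_\ell}((1-\eta)u)|\leq Cr_\ell/r$ in $B_{Tr}(x)$, so by \eqref{scales} it contributes at most $Cs$ to $\sigma_\lambda$ there. This proves the bound for $\sigma_\lambda$.

\emph{Step 2: the bound for $H$.} Let $S_\ell:=r_\ell^2(\nabla v_\ell\otimes\nabla v_\ell-\frac12|\nabla v_\ell|^2\mathrm{Id})$. Then $\dv S_\ell=r_\ell^2\Delta v_\ell\nabla v_\ell=-(u-v_\ell)\nabla v_\ell$, and so
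\begin{align*}
\nabla\tfrac12(u-v_\ell)^2=(u-v_\ell)\nabla u+\dv S_\ell\qquad\text{in }\Omega.
\end{align*}
By \eqref{qual} we may integrate this in $\ell$ in the sense of distributions. The first term on the right integrates to $f(u)\nabla u=\nabla F(u)$. Therefore
\begin{align}\label{stress}
\nabla H=\dv S\quad\text{in }\mathcal D'(\Omega),\qquad S:=\int_0^\infty S_\ell\,d\ell.
\end{align}
Let $U$ be the set from (G3) for the radius $Tr$, and let $S^0$ be the constant matrix $\int_0^\lambda S_\ell(x)\,d\ell$. By \eqref{scales} and \eqref{vb}, $|S-S^0|\leq C\sigma_\lambda+C_Ts$ in $U$. For $h$ and $X$ as in (G3), Step 1 and \eqref{stress} give
\begin{align*}
\int_UHh=\int_U(S-S^0):DX\leq C_Tsr^{N/2}|h|_2.
\end{align*}
Thus $\|H-\fint_UH\|_{L^2(U)}\leq C_Tsr^{N/2}$. By (G1), we may replace $\fint_UH$ with $H_{x,r}$.
\end{proof}

\begin{remark}
The proof only uses that $f\in C^1$ and that $|u|_\infty$ is bounded independently of $s$. This yields an equal-area rule for arbitrary $f\in C^1(\R)$: if uniformly bounded solutions $u_n$ converge in $L^2(\Omega)$ to $u_0$ as $s_n\to0$, then $f(u_0)=u_0$ and $\frac12u_0^2-F(u_0)$ is constant in $\Omega$. Indeed, the first claim follows from the weak formulation. It gives $\int D_1\leq\int(u_nf(u_n)-u_n^2)+O(s_n)\to0$, so that $H\to\frac12u_0^2-F(u_0)$ in $L^1(\Omega)$, and \eqref{Hglob} applies.
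\end{remark}

\subsection{An energy gap}

We first record the shape of the potentials $Q_{x,\lambda}$.

\begin{lemma}\label{lem:Q}
Let $x\in\R^N$, $\lambda\in[1,k]$, $Q=Q_{x,\lambda}$, $\phi=\phi_\lambda(x)$, and $\tQ:=Q-\min Q$. All minimizers of $Q$ have the same modulus $t_*=t_*(x,\lambda)\in[0,M]$. It is continuous in $\lambda$, and $\lambda t_*-f(t_*)=|\phi|$. Suppose that $\phi\geq0$ and $t_*\geq\tau>0$, and let $g(t):=t(t^2-t_*^2)$. Then, with constants depending on $\tau$,
\begin{align}
&\tQ(t)\geq c(|t|-t_*)^2+c\,\phi\,(t-t_*)^2\quad\text{and}\quad|g(t)Q'(t)|\leq C\tQ(t)&&\text{for }|t|\leq M,\label{Q1}\\
&g(t)Q'(t)\geq c\,\tQ(t)&&\text{for }t_*/2\leq t\leq M.\label{Q2}
\end{align}
The same holds for $Q(t)=\frac\lambda2t^2-F(t)$, with $\phi=0$ and $t_*=\beta(\lambda)$.
\end{lemma}
\begin{proof}
By symmetry, let $\phi\geq0$, and note that $Q(-t)=Q(t)+2\phi t$. On $(0,\infty)$, the derivative of $Q'(t)/t=\lambda-f(t)/t-\phi/t$ is at least $(f(t)-tf'(t))/t^2>0$. Moreover, $Q'(M)\geq M-f(M)-Cs>0$, by $|v_\ell|\leq M$ and Lemma \ref{lem:basic}(i). This gives the statements on $t_*$; continuity follows from uniqueness.

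Let $t_*\geq\tau$. The same derivative bound gives $(t-t_*)Q'(t)\geq c(t-t_*)^2$ on $[t_*/2,M]$. Also, $Q$ decreases on $[0,t_*]$, and $|Q'(t)|\leq C|t-t_*|$. Thus $\tQ(t)$ is comparable to $(t-t_*)^2$ on $[0,M]$. Since $\phi\leq C$ and $|g(t)|\leq C\big||t|-t_*\big|$, the claims follow for $t\geq0$. For $t<0$ they follow from $\tQ(t)=\tQ(|t|)+2\phi|t|\geq c(|t|-t_*)^2+c\phi$ and $|Q'(t)|\leq|Q'(|t|)|+2\phi$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\lambda\in[1,k]$ and $g\in C^1(\R)$, and let $\eta\in C_c^\infty(\R^N)$ or $\eta\equiv1$. If $g(0)=0$ or $\operatorname{supp}\eta\subset\Omega$, then
\begin{align*}
\int_{\R^N}\eta\Big[g(u)Q'_{y,\lambda}(u)+\int_\lambda^\infty\Big((g(u)-g(v_\ell))(u-v_\ell)+g'(v_\ell)r_\ell^2|\nabla v_\ell|^2\Big)d\ell\Big]dy\leq Csr_\lambda|\nabla\eta|_1\max_{[-M,M]}|g|.
\end{align*}
\end{lemma}
\begin{proof}
Testing \eqref{eq} with $\eta g(u)\in\cH^s_0(\Omega)$ and using \eqref{bala}, we get $\int\eta g(u)Q'_{y,\lambda}(u)\,dy+\int_\lambda^\infty\langle u-v_\ell,\eta g(u)\rangle\,d\ell=0$. Add and subtract $g(v_\ell)$ in the last term, and note that
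\begin{align*}
\langle u-v_\ell,\eta g(v_\ell)\rangle=r_\ell^2\int\eta g'(v_\ell)|\nabla v_\ell|^2+r_\ell^2\int g(v_\ell)\nabla v_\ell\cdot\nabla\eta.
\end{align*}
The last term is estimated by \eqref{vb} and \eqref{scales}.
\end{proof}

For $x\in\overline\Omega$ and $\lambda\in[1,k]$ we define the \emph{excess} and its density by
\begin{align*}
e(x,\lambda):=H_{x,r_\lambda}-\min Q_{x,\lambda},\qquad V(y):=\tQ_{x,\lambda}(u(y))+\frac12D_\lambda(y)\geq0.
\end{align*}
By \eqref{HQ}, Lemma \ref{lem:basic}(ii), and \eqref{Hloc},
\begin{align}\label{V}
\int_{\Omega_{Tr_\lambda}(x)}|V-e(x,\lambda)|^2\leq C_Ts^2r_\lambda^N\qquad\text{for }T\geq1.
\end{align}
The next result says that the excess cannot be both much larger than $s$ and much smaller than $|\phi_\lambda|$.

\begin{proposition}\label{prop:gap}
For every $\tau>0$ there is $L=L(\tau)\geq1$ such that, if $x\in\overline\Omega$, $\lambda\in[1,k]$, and $t_*(x,\lambda)\geq\tau$, then
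\begin{align}\label{gap}
e(x,\lambda)\leq Ls\qquad\text{or}\qquad|\phi_\lambda(x)|\leq Le(x,\lambda).
\end{align}
Moreover, $e(x,k)\leq Cs$ for all $x\in\Omega$ with $d(x)>2r_k$.
\end{proposition}
\begin{proof}
Write $r=r_\lambda$ and drop $x$ and $\lambda$ from the notation. Let $\eta\in C_c^\infty(B_{2r})$ satisfy $0\leq\eta\leq1$, $\eta=1$ on $B_r$, and $|\nabla\eta|\leq C/r$. For the two choices of $g$ below, Lemmas \ref{lem:test} and \ref{lem:basic}(ii) and the bound for $\sigma_\lambda$ in \eqref{Hloc} give
\begin{align}\label{Psi}
\int\eta\Psi\leq Csr^N,\qquad\Psi:=g(u)Q'(u)+\int_\lambda^\infty(g(u)-g(v_\ell))(u-v_\ell)\,d\ell.
\end{align}
If $\lambda=k$, then $Q$ is convex, because $f'\leq k$. If also $d(x)>2r$, we take $g(t)=t-t_0$, where $t_0$ minimizes $Q$. Then $\Psi\geq V$, and $e\leq Cs$ follows from \eqref{V}.

To prove \eqref{gap}, suppose that $e>Ls$ and, replacing $u$ by $-u$ if necessary, that $\phi>Le$. Take $g(t)=t(t^2-t_*^2)$. In the rest of the proof, constants may depend on $\tau$ but not on $L$.

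By \eqref{V}, the set $A_0:=\{y\in\Omega_{3r}:|V-e|>e/2\}$ has measure at most $CL^{-2}r^N$. In $\Omega_{3r}\setminus A_0$, \eqref{Q1} gives $c\phi(u-t_*)^2\leq\frac32e$, so $u\geq\frac78t_*$ there if $L$ is large. Fix $\delta\in(0,1)$ with $2M(\delta+\int_{|z|\geq1/\delta}G)\leq\tau/8$, and let
\begin{align*}
A:=\Omega_{2r}\cap\big(A_0\cup\{\cM\chi_{A_0}>\delta\}\big),\qquad\text{so that}\quad|A|\leq CL^{-2}r^N.
\end{align*}
Let $y\in\Omega_{2r}\setminus A$ and $d_r(y):=\min\{r,d(y)\}$. Since $B_{d_r(y)}(y)\subset\Omega_{3r}$, we have
\begin{align*}
v_\ell(y)\geq\frac78t_*-2M\Big(\cM\chi_{A_0}(y)+\int_{|z|\geq1/\delta}G\Big)\geq\frac34t_*\qquad\text{whenever }r_\ell\leq\delta d_r(y).
\end{align*}
As $g'\geq c$ on $[\frac34t_*,M]$, this and \eqref{Q2} yield
\begin{align*}
\Psi\geq cV-C\nu\geq\frac c2e-C\nu\quad\text{in }\Omega_{2r}\setminus A,\qquad\nu(y):=|\{\ell>\lambda:r_\ell>\delta d_r(y)\}|.
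\end{align*}
By (G2) and \eqref{scales}, $\int_{B_{2r}}\nu\leq Cr^{N-1}\int_\lambda^\infty r_\ell\,d\ell\leq Csr^N$. On $A$ we have $\Psi\geq-CV$ by \eqref{Q1}, and $\int_AV\leq e|A|+Csr^N$ by \eqref{V}. Outside $\Omega$ we have $\Psi\geq-CD_\lambda$, and Lemma \ref{lem:basic}(iii) applies. Inserting these bounds in \eqref{Psi} and using (G1), we find $(c-CL^{-2})e\leq Cs$. For large $L$ this contradicts $e>Ls$.
\end{proof}

\section{The dichotomy}\label{sec:dich}

Let $(u_n)$ be as in Theorem \ref{thm:main}. By Lemma \ref{lem:bd}, along a subsequence, $\cI_{s_n}(u_n)$ either tends to $+\infty$ or is bounded. We show that these cases lead to (B) and (A), respectively.

\subsection{Unbounded renormalized energy}

\begin{proposition}\label{prop:stop}
For every $h_0>0$ there are $K_0,C>0$ with the following property. Let $u$ be a solution with $w(1)<\bar H\leq-h_0$, and define $\lambda_*\in(1,k)$ by $w(\lambda_*)=\bar H$. If $K:=(\lambda_*-1)/s\geq K_0$, then
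\begin{align}\label{rates}
\|u\|_{H^{-1}(\R^N)}^2\leq CK^{-2/3}\qquad\text{and}\qquad\int_\Omega\big(|u|-\beta(\lambda_*)\big)^2\leq Cs^{2/3}.
\end{align}
\end{proposition}
\begin{proof}
Constants may depend on $h_0$, and we take $K_0$ large. Put
\begin{align*}
\gamma:=\lambda_*-1,\qquad\eps:=sK^{1/3}=\gamma K^{-2/3},
\end{align*}
so that $s/\eps$ and $\eps/\gamma$ are small. Since $w$ is concave and $w(k)-w(\lambda_*)\geq h_0$,
\begin{align}\label{wlip}
c|\lambda-\lambda_*|\leq|w(\lambda)-w(\lambda_*)|\leq C|\lambda-\lambda_*|\qquad\text{for }\lambda\in[1,k].
\end{align}
From the definition of $Q_{x,\lambda}$ and the evenness of $F$,
\begin{align}\label{minQ}
w(\lambda)-M|\phi_\lambda(x)|\leq\min Q_{x,\lambda}\leq w(\lambda)+\frac12\int_0^\lambda v_\ell(x)^2\,d\ell.
\end{align}
For $x\in\R^N$ and $\lambda\in[1,k]$ let $\bar e(x,\lambda):=\bar H-\min Q_{x,\lambda}$. This function is Lipschitz and nonincreasing in $\lambda$. By Lemma \ref{lem:basic}(i),(ii), \eqref{wlip}, and \eqref{minQ},
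\begin{align}\label{ebar}
c\gamma\leq\bar e(x,1)\leq C\gamma,\qquad r_\lambda|\nabla_x\bar e(x,\lambda)|\leq Cs.
\end{align}

\emph{Step 1: the field is small when the excess is small.} Let $\cG$ be the set of those $x\in\Omega$ such that $d(x)>2r_k$ and $|H_{x,r}-\bar H|\leq\eps/2$ for all $r\in(0,1]$. By \eqref{Hglob}, (G1), (G2), and the maximal theorem,
\begin{align}\label{bad}
|\Omega\setminus\cG|\leq C(s/\eps)^2+Cr_k\leq CK^{-2/3},
\end{align}
where we used that $r_k\leq k^{-1/(2s)}\leq Cs$ and $K\leq k/s$.

Let $x\in\cG$ and suppose that $\bar e(x,\lambda)\geq\eps$. Then $\eps/2\leq e(x,\lambda)\leq2\bar e(x,\lambda)$. Moreover, $-\frac k2t_*^2\leq-F(t_*)\leq\min Q_{x,\lambda}\leq-h_0$, so $t_*\geq c$. Since $\eps/s$ is large, Proposition \ref{prop:gap} shows that $\lambda<k$ and
\begin{align}\label{phismall}
|\phi_\lambda(x)|\leq C\bar e(x,\lambda).
\end{align}
By \eqref{minQ} and \eqref{ebar}, it follows that $w(\lambda)-w(\lambda_*)\leq C\gamma$, so $\lambda<1+C_1\gamma$ for a constant $C_1$, by \eqref{wlip}. Consequently,
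\begin{align}\label{stopped}
\bar e(x,\lambda^\sharp)<\eps\qquad\text{for all }x\in\cG,\quad\text{where }\lambda^\sharp:=\min\{k,1+C_1\gamma\}.
\end{align}

\emph{Step 2: optional stopping.} Let $\theta(x,\lambda):=\min\{1,(\bar e(x,\lambda)/\eps-1)_+\}$ and
\begin{align*}
Y:=\int_1^{\lambda^\sharp}\theta^2v_\lambda\,d\lambda,\qquad Z:=\int_1^{\lambda^\sharp}\theta^2v_\lambda^2\,d\lambda.
\end{align*}
We test $v_\lambda-r_\lambda^2\Delta v_\lambda=u$ in $\R^N$ with $\theta^2v_\lambda$. Since $\nabla v_\lambda\cdot\nabla(\theta^2v_\lambda)\geq-v_\lambda^2|\nabla\theta|^2$ and, by \eqref{ebar}, $r_\lambda|\nabla\theta|\leq CK^{-1/3}$, we get $\int\theta^2v_\lambda^2\leq\int\theta^2uv_\lambda+CK^{-2/3}$. Integration in $\lambda$ gives
\begin{align*}
\int_\Omega Z\leq\int_\Omega uY+C\eps.
\end{align*}
For $x\in\cG$, the function $\lambda\mapsto\theta^2$ decreases from $1$ to $0$ on $[1,\lambda^\sharp]$, by \eqref{ebar} and \eqref{stopped}. Its derivative vanishes unless $\eps\leq\bar e\leq2\eps$, and there $|\phi_\lambda(x)|\leq C\eps$ by \eqref{phismall}. As $v_\lambda=\partial_\lambda\phi_\lambda$, an integration by parts gives
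\begin{align*}
|Y(x)|=\Big|\phi_1(x)+\int_1^{\lambda^\sharp}\phi_\lambda(x)\,\partial_\lambda(\theta^2)\,d\lambda\Big|\leq C\eps.
\end{align*}
On $\Omega\setminus\cG$ we use $|Y|\leq C\gamma$ and \eqref{bad}. Altogether,
\begin{align}\label{Z}
\int_\Omega Z\leq C\eps.
\end{align}

\emph{Step 3: the stopping scale is nearly independent of $x$.} For $x\in\cG$ choose $\mu\in(1,\lambda^\sharp)$ with $\bar e(x,\mu)=2\eps$. Then $\theta(x,\cdot)=1$ on $[1,\mu]$, so $\int_0^\mu v_\ell(x)^2d\ell\leq Z(x)+Cs$. Also, $|\phi_\mu(x)|\leq C\eps$ and $\min Q_{x,\mu}=w(\lambda_*)-2\eps$. By \eqref{minQ} and \eqref{wlip}, $|\mu-\lambda_*|\leq C(\eps+Z(x))$, and hence $|\phi_{\lambda_*}(x)|\leq C(\eps+Z(x))$. Since $|\phi_{\lambda_*}|\leq C\gamma$ everywhere, \eqref{bad} and \eqref{Z} give
\begin{align}\label{phiL1}
\int_\Omega|\phi_{\lambda_*}|\leq C\eps.
\end{align}

\emph{Step 4: conclusion.} The quantity $\langle u,v_\ell\rangle=\int|\widehat u|^2(1+r_\ell^2|\xi|^2)^{-1}$ is nonnegative, and it is at least $\|u\|_{H^{-1}}^2$ for $\ell\geq1$. So $\gamma\|u\|_{H^{-1}}^2\leq\langle u,\phi_{\lambda_*}\rangle\leq C\eps$, which is the first bound in \eqref{rates}. Next, \eqref{HQ} gives $H\geq\frac{\lambda_*}2u^2-F(u)-u\phi_{\lambda_*}$. Integrating, and using $\bar H=w(\lambda_*)$ and \eqref{phiL1},
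\begin{align*}
\int_\Omega\Big(\frac{\lambda_*}2u^2-F(u)-w(\lambda_*)\Big)\leq C\eps\leq Cs^{2/3}.
\end{align*}
Since $\beta(\lambda_*)\geq c$, the second bound follows from \eqref{Q1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $\cI_{s_n}(u_n)\to\infty$]
By Lemmas \ref{lem:bd} and \ref{lem:basic}(iv), along a subsequence, $J_{s_n}(u_n)/|\Omega|$ and the corresponding means $\bar H_n$ converge to the same number $h\in[w(1),0]$. If $h=0$, then $u_n\to0$ in measure by \eqref{Jsol}, and (B) holds with $b=0$.

Let $h<0$. By \eqref{Jchi} and Lemma \ref{lem:basic}(iv), $(\bar H_n-w(1))/s_n\to\infty$. Thus Proposition \ref{prop:stop} applies for large $n$, with $K\to\infty$. It shows that $u_n\to0$ in $H^{-1}(\R^N)$ and that $|u_n|\to b:=\beta(w^{-1}(h))$ in $L^2(\Omega)$. The statements in $L^q(\Omega)$ follow from $|u_n|\leq M$, and the formula for the limit energy follows from \eqref{Jsol}.
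\end{proof}

\subsection{Bounded renormalized energy}\label{sec:A}

Assume now that $\cI_{s_n}(u_n)$ is bounded; constants may depend on this bound. The quantities of Section \ref{sec:aux} refer to $u=u_n$ and $s=s_n$. By \eqref{Jchi} and Lemma \ref{lem:basic}(iv), $\bar H\leq w(1)+Cs_n$. By \eqref{HQ} and Lemma \ref{lem:basic}(i), $H=w(1)+W(u_n)+\frac12D_1+O(s_n)$ in $\Omega$. Hence \eqref{Hglob} upgrades the energy bound to
\begin{align}\label{L2}
\|W(u_n)+D_1+\sigma_1\|_{L^2(\Omega)}\leq Cs_n.
\end{align}
By \eqref{Jsplit} and \eqref{split2}, $(u_n)$ is bounded in $\mathbb H(\Omega)$. So, along a subsequence, $u_n\to u_0\in\mathbb H(\Omega)$ in $L^q(\Omega)$ for all $q<\infty$. By \eqref{L2}, $u_0=a(\chi_E-\chi_{\Omega\setminus E})$ for some $E\subset\Omega$, and $\cP(E)<\infty$.

For fixed $r\in(0,\frac12)$ let $\lambda_n(r)$ be the value of $\lambda$ for which $r_\lambda=r$. Then $1\leq\lambda_n(r)\leq1+C_rs_n$. We show that no energy is lost at small scales.

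\begin{lemma}\label{lem:tight}
We have $\int_\Omega W(u_n)=o(s_n)$ and
\begin{align*}
\lim_{r\to0}\limsup_{n\to\infty}\Big(\frac1{s_n}\int_{\R^N}D_{\lambda_n(r)}+\iint_{|x-y|<r}\frac{(u_n(x)-u_n(y))^2}{|x-y|^{N+2s_n}}\Big)=0.
\end{align*}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:test} with $\lambda=\lambda_n(r)$, $\eta\equiv1$, and $g(t)=t(t^2-a^2)$. We have $|Q'_{y,\lambda}(u_n)-W'(u_n)|\leq C_rs_n$ and $|g(u_n)|_1\to0$, so we may replace $Q'_{y,\lambda}$ by $W'$ at the cost of $o(s_n)$.

Let $A_{n,r}$ be the set of points of $\Omega$ where $|u_n-u_0|>a/4$ or $\sup_{\rho\leq r}|R_\rho u_n-u_0|>a/4$. By the maximal theorem and Lebesgue's theorem, $\lim_{r\to0}\limsup_n|A_{n,r}|=0$. At a point of $\Omega\setminus A_{n,r}$, the values $u_n$ and $v_\ell$, $\ell\geq\lambda$, all lie in the same one of the intervals $\pm[\frac34a,\frac54a]$, where $g'\geq c$. By \eqref{Q2} and symmetry, the integrand in Lemma \ref{lem:test} is at least $c(W(u_n)+D_\lambda+\sigma_\lambda)$ there. It is at least $-C(W(u_n)+D_\lambda+\sigma_\lambda)$ on $A_{n,r}$, and at least $-C(D_\lambda+\sigma_\lambda)$ outside $\Omega$. By \eqref{L2} and Lemma \ref{lem:basic}(iii),
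\begin{align*}
\int_\Omega W(u_n)+\int_{\R^N}(D_\lambda+\sigma_\lambda)\leq Cs_n\big(|A_{n,r}|^{1/2}+r\big)+o(s_n),
\end{align*}
with $C$ independent of $r$. It remains to note that, by \eqref{subst},
\begin{align*}
\int_{\R^N}(D_\lambda+\sigma_\lambda)=\int_\lambda^\infty\langle u_n,u_n-v_\ell\rangle\,d\ell=\frac{\sin\pi s_n}\pi\iint(u_n(x)-u_n(y))^2\int_0^rG\Big(\frac{x-y}\rho\Big)\frac{d\rho}{\rho^{N+1+2s_n}},
\end{align*}
and that the inner integral is at least $c|x-y|^{-N-2s_n}$ for $|x-y|<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $\cI_{s_n}(u_n)$ is bounded]
Lemma \ref{lem:tight} and the convergence in $L^2$ imply that $u_n\to u_0$ in $\mathbb H(\Omega)$ and that
\begin{align}\label{L1}
\frac{(u_n(x)-u_n(y))^2}{|x-y|^{N+2s_n}}\to\frac{(u_0(x)-u_0(y))^2}{|x-y|^N}\qquad\text{in }L^1_{\rm loc}(\R^N\times\R^N).
\end{align}
By \eqref{split2}, \eqref{Jsplit}, \eqref{Jchi}, and Lemma \ref{lem:tight},
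\begin{align*}
\cI_{s_n}(u_n)\to\frac12\big(\cE_L(u_0)-\cE_L(a\chi_\Omega)\big)=2c_Na^2\cP(E).
\end{align*}

It remains to show that $E$ is stationary. Let $X\in C_c^\infty(\Omega;\R^N)$ and $u_{n,t}:=u_n\circ(\mathrm{id}+tX)^{-1}$. For fixed $n$, since $u_n\in C^1(\Omega)$, the difference $u_{n,t}-u_n$ is $O(t)$ in $L^2$ and $O(1)$ in $H^1$. By interpolation, $\|u_{n,t}-u_n\|_{s_n}^2=O(|t|^{2-2s_n})$. As $u_n$ is a solution, $J_{s_n}(u_{n,t})-J_{s_n}(u_n)=o(t)$. Using \eqref{split1} and \eqref{Jsplit} and changing variables, this becomes
\begin{align*}
\frac{c_{N,s_n}}4\iint_{\Omega\times\Omega}\frac{(u_n(x)-u_n(y))^2}{|x-y|^{N+2s_n}}\,\Xi_{s_n}+\int_\Omega W(u_n)\dv X+\frac12\int_\Omega(u_n^2-a^2)\dv\big((\kappa_{s_n}-1)X\big)=0,
\end{align*}
where
\begin{align*}
\Xi_s(x,y):=\dv X(x)+\dv X(y)-(N+2s)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\end{align*}
The last two integrals are $o(s_n)$, by Lemma \ref{lem:tight} and because $\kappa_s-1=O(s)$ in $C^1_{\rm loc}(\Omega)$. We divide by $s_n$ and use \eqref{L1} to get $\int_E\int_{\Omega\setminus E}|x-y|^{-N}\Xi_0=0$. This integral is the derivative of $\cP((\mathrm{id}+tX)(E))$ at $t=0$.
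\end{proof}

\section{Convergence of nodal sets}\label{sec:nodal}

We now show that a positive field which dominates the excess at one scale keeps doing so at all finer scales, and that this forces $u$ to be positive. The passage to pointwise values uses the following lemma.

\begin{lemma}\label{lem:bar}
Let $x\in\Omega$ and $\lambda\in[1,k]$. Then either $u(x)\geq3M\min\{1,d(x)/r_\lambda\}$, or there is $y\in\Omega_{r_\lambda}(x)$ with $u(y)\leq u(x)$ and $Q'_{x,\lambda}(u(y))\geq-Cs$.
\end{lemma}
\begin{proof}
Let $\zeta(z):=3M\min\{1,|z-x|/r_\lambda\}$. The continuous function $u+\zeta$ attains its minimum over $\R^N$ at some $y\in B_{r_\lambda}(x)$, and $u(y)+\zeta(y)\leq u(x)$. If $y\notin\Omega$, the first alternative holds. If $y\in\Omega$, minimality gives $(u-v_\ell)(y)\leq(R_{r_\ell}\zeta-\zeta)(y)\leq Cr_\ell/r_\lambda$. Then the second alternative follows from \eqref{HQ}, \eqref{scales}, and Lemma \ref{lem:basic}(ii).
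\end{proof}

\begin{proposition}\label{prop:pos}
Let $\lambda^\flat\in(1,k)$ be given by $\beta(\lambda^\flat)=a/2$. There are $L_1,c>0$ such that, if $x_0\in\overline\Omega$, $1\leq\lambda_0\leq\frac12(1+\lambda^\flat)$, and
\begin{align}\label{start}
\phi_{\lambda_0}(x_0)\geq L_1\big(s+|e(x_0,\lambda_0)|\big),
\end{align}
then $u\geq c\min\{1,d/r_k\}$ in $\Omega_{r_{\lambda_0}}(x_0)$.
\end{proposition}
\begin{proof}
By (G1) there is $c_0>0$ with $R_r\chi_\Omega\geq2c_0$ in $\overline\Omega$ for all $r\leq1$. Put $c_1:=c_0a(\lambda^\flat-1)/4$. Since $|\phi|=\lambda t_*-f(t_*)\leq Ct_*$, we can fix $\tau\in(0,a/4)$ such that $\phi\geq c_1$ implies $t_*\geq2\tau$. The same identity shows that
\begin{align}\label{tlow}
t_*\geq a/2\qquad\text{if }\phi>0\text{ and }\lambda\leq\lambda^\flat.
\end{align}
Let $L=L(\tau)$ be given by Proposition \ref{prop:gap}. We claim that there is $L_2>L^2$ such that, for $x\in\Omega$ and $\lambda\in[1,k]$,
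\begin{align}\label{claim}
t_*\geq\tau,\quad\phi\geq L_2s,\quad e\leq Ls\qquad\Longrightarrow\qquad v_\lambda(x)\geq c_0t_*.
\end{align}
Indeed, \eqref{Q1} and \eqref{V} give $\int_{\Omega_{Tr_\lambda}(x)}(u-t_*)^2\leq C_Tr_\lambda^N/L_2$. By H\"older's inequality with $G\in L^{2N/(2N-1)}$,
\begin{align*}
|v_\lambda(x)-t_*R_{r_\lambda}\chi_\Omega(x)|\leq2M\int_{|z|\geq T}G+C_TL_2^{-\frac1{2N}}.
\end{align*}
This is at most $c_0\tau$ if we choose first $T$ and then $L_2$ large, which proves \eqref{claim}.

Fix $x\in\Omega_{r_{\lambda_0}}(x_0)$. At $\lambda=\lambda_0$, the values of $\phi$ and $e$ at $x$ differ from those at $x_0$ by at most $Cs$, by Lemma \ref{lem:basic}(ii), \eqref{Hloc}, and (G1). So, if $L_1$ is large, the inequalities
\begin{align}\label{open}
\phi_\lambda(x)>L_2s,\qquad\phi_\lambda(x)>Le(x,\lambda),\qquad t_*(x,\lambda)>\tau
\end{align}
hold at $\lambda=\lambda_0$. All three quantities are continuous in $\lambda$.

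Suppose that \eqref{open} holds on $[\lambda_0,\bar\lambda)$, with $\bar\lambda\leq k$. On this interval, $e\leq Ls$ by \eqref{gap}, and so $\partial_\lambda\phi_\lambda(x)\geq c_0t_*>0$ by \eqref{claim}. By \eqref{tlow}, it follows that $\phi_\lambda(x)\geq c_1$ once $\lambda\geq\lambda^\flat$, and hence that $t_*\geq2\tau$ throughout. Thus at $\bar\lambda$ we have $\phi\geq\phi_{\lambda_0}(x)>L_2s>L^2s\geq Le$ and $t_*\geq2\tau$, so \eqref{open} holds there too. We conclude that \eqref{open} holds on $[\lambda_0,k]$ and that $\phi_k(x)\geq c_1$.

Finally, apply Lemma \ref{lem:bar} with $\lambda=k$. In the second alternative, $ku(y)-f(u(y))\geq c_1-Cs\geq c_1/2$. Since $kt-f(t)\leq Ct_+$ for $|t|\leq M$, we get $u(x)\geq u(y)\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
We use the setting of Section \ref{sec:A}. For $x_0\in\overline\Omega$ and $r\in(0,\frac12)$ let
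\begin{align*}
\omega(r):=\fint_{\Omega_r(x_0)}(a-u_0),\qquad\Theta(r):=\fint_{\Omega_r(x_0)}\int_0^r(u_0-R_\rho u_0)^2\frac{d\rho}\rho,\qquad\Phi(r):=2\int_r^\infty R_\rho u_0(x_0)\frac{d\rho}\rho.
\end{align*}
We call $x_0$ \emph{positive} if $\omega(r)\to0$ and $\Theta(r)$ stays bounded as $r\to0$.

\emph{Step 1: if $x_0$ is positive, then there is $r>0$ such that, for large $n$,}
\begin{align}\label{posn}
u_n\geq c\min\{1,d/r_k\}\qquad\text{in }\Omega_r(x_0).
\end{align}
Since $\omega(r)\to0$, we have $R_\rho u_0(x_0)\geq c_0a$ for small $\rho$, and so $\Phi(r)\to\infty$ as $r\to0$. Fix $r$ with $\Phi(r)>0$ and let $\lambda=\lambda_n(r)$. By \eqref{subst}, \eqref{vb}, and dominated convergence, $\phi_\lambda(x_0)/s_n\to\Phi(r)$. Up to an additive constant, $Q_{x_0,\lambda}(t)$ equals
\begin{align*}
W(t)+\frac{\lambda-1}2(t^2-a^2)+\phi_\lambda(x_0)(a-t).
\end{align*}
For large $n$ and $|t|\leq M$, this expression is at least $c(|t|-a)^2-C_rs_n\big||t|-a\big|\geq-C_rs_n^2$. Hence it bounds $\tQ_{x_0,\lambda}(t)$ from above, up to $C_rs_n^2$. By Lemma \ref{lem:tight} and \eqref{subst},
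\begin{align*}
\limsup_{n\to\infty}\frac1{s_n}\fint_{\Omega_r(x_0)}\tQ_{x_0,\lambda}(u_n)\leq\omega(r)\Phi(r),\qquad\lim_{n\to\infty}\frac1{2s_n}\fint_{\Omega_r(x_0)}D_\lambda=\Theta(r).
\end{align*}
Then \eqref{V} gives $\limsup_n|e(x_0,\lambda)|/s_n\leq C+\Theta(r)+\omega(r)\Phi(r)$, with $C$ independent of $r$. So \eqref{start} holds for a small fixed $r$ and all large $n$, and Proposition \ref{prop:pos} gives \eqref{posn}.

\emph{Step 2: positive points.} The function $\int_0^1(u_0-R_\rho u_0)^2\frac{d\rho}\rho$ is integrable in $\Omega$, by \eqref{L2} and Fatou's lemma. By Lebesgue's theorem, almost every $x_0\in E$ is positive. By Step 1, $u_0=a$ a.e.\ near such a point, so it is not in $\Gamma$. The same applies to $-u_n$ and $\Omega\setminus E$. Hence $|\Gamma|=0$.

Now let $x_0\in\overline\Omega\setminus\Gamma$. Up to a change of sign, $u_0=a$ a.e.\ in $\Omega_{2\delta}(x_0)$ for some $\delta>0$. For $\rho\leq r<\delta$ we then have $\omega(r)=0$ and $|u_0-R_\rho u_0|\leq M\int_{|z|\geq\min\{d,\delta\}/\rho}G$ in $\Omega_r(x_0)$. By (G1) and (G2), $\fint_{\Omega_r(x_0)}(u_0-R_\rho u_0)^2\leq C\rho/r$. Thus $\Theta(r)\leq C$, and $x_0$ is positive.

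\emph{Step 3: conclusion.} By Steps 1 and 2, every compact subset of $\overline\Omega\setminus\Gamma$ is disjoint from $Z_n$ for large $n$. Conversely, let $x_0\in\Gamma$ and $r>0$. For large $n$, the function $u_n$ takes both signs in $\Omega_r(x_0)$, so it vanishes somewhere in the connected set $U\subset\Omega_{Cr}(x_0)$ from (G3). Since $\Gamma$ is compact, this proves the statements on $Z_n$. If $\Gamma=\emptyset$, then $u_0$ is locally constant in $\Omega$, and hence constant there.

Finally, let $x_0\in\Omega\setminus\Gamma$, say with $u_0=a$ near $x_0$. Since $r_k\to0$, \eqref{posn} gives $u_n\geq c$ in a fixed ball $B_{2r}(x_0)\subset\Omega$ for large $n$. For $x\in B_r(x_0)$, apply Lemma \ref{lem:bar} with $\lambda=\lambda_n(r)$. The first alternative is impossible, because $d(x)\geq r$. So there is $y$ with $c\leq u_n(y)\leq u_n(x)$ and $W'(u_n(y))\geq-C_rs_n$. As $W'<0$ on $(0,a)$ and $W''(a)>0$, this gives $u_n(x)\geq a-C_rs_n$. The upper bound is in Lemma \ref{lem:bd}.
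\end{proof}

\section{Existence of solutions in both regimes}\label{sec:ex}

Min-max solutions of the fractional Allen--Cahn equation for fixed $s$ are studied in \cite{CFS}. Here we need bounds on the min-max levels that are accurate to order $s$. The upper bound uses sweepouts by zero sets of polynomials, an idea of Gromov and Guth; see \cite{Gu}.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Replace $f(t)$ by $f(M)t/M$ for $|t|>M$. This does not change $w$, and, by the proof of Lemma \ref{lem:bd}, critical points of the modified functional are solutions of \eqref{eq}. Since $f(M)/M<\inf_\Omega\kappa_s$, the functional $J_s$ is now even, $C^1$, bounded below, and coercive on $\cH^s_0(\Omega)$, and it satisfies the Palais--Smale condition. Let $\mathfrak c_{m,s}$ be the infimum of $\max_AJ_s$ over the compact symmetric sets $A\subset\cH^s_0(\Omega)\setminus\{0\}$ of Krasnoselskii genus at least $m$. By Clark's theorem \cite[Chapter 9]{R}, $\mathfrak c_{m,s}$ is a critical value whenever it is negative. We claim that there are $c_2,C_2,m_0>0$ such that
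\begin{align}\label{levels}
w\big((c_2m^{2/N})^s\big)\leq\frac{\mathfrak c_{m,s}}{|\Omega|}\leq w\big((C_2m^{2/N})^s\big)<0\qquad\text{if }m\geq m_0\text{ and }(C_2m^{2/N})^s<k.
\end{align}

By the Berezin--Li--Yau inequality for $(-\Delta)^s$ (see \cite{L}), the $m$-th Dirichlet eigenvalue is at least
\begin{align*}
\frac N{N+2s}(2\pi)^{2s}\Big(\frac m{|B_1||\Omega|}\Big)^{2s/N}\geq(c_2m^{2/N})^s.
\end{align*}
Choose $m_0$ with $c_2m_0^{2/N}\geq1$. A set of genus at least $m$ contains a function $z$ orthogonal to the first $m-1$ eigenfunctions, and then $\|z\|_s^2\geq(c_2m^{2/N})^s|z|_2^2$. The lower bound follows from the definition of $w$.

For the upper bound, let $j:=\lceil m^{1/N}\rceil$. Consider the unit sphere of the space of polynomials of degree less than $j$ in each variable; this space has dimension $j^N\geq m$. For $p$ in the sphere put $z_p:=\chi_\Omega\operatorname{sgn}p$. On a line parallel to a coordinate axis, $p$ changes sign fewer than $j$ times. Together with (G2), this gives $|z_p(\cdot+h)-z_p|_2^2\leq Cj|h|$. The odd map $p\mapsto z_p$ is therefore bounded in $H^{1/4}(\R^N)$. It is continuous into $L^2$, and hence into $\cH^s_0(\Omega)$. So its image has genus at least $m$. Moreover,
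\begin{align*}
\langle z_p,z_p-R_\rho z_p\rangle=\frac12\int G(h)|z_p(\cdot+\rho h)-z_p|_2^2\,dh\leq\min\{|\Omega|,Cj\rho\}.
\end{align*}
Integrating with \eqref{subst} and \eqref{bala}, and splitting at $\rho=1/j$, we find $\|z_p\|_s^2\leq|\Omega|j^{2s}(1+Cs)\leq|\Omega|\lambda$, where $\lambda:=(C_2m^{2/N})^s$. Thus $J_s(\beta(\lambda)z_p)\leq|\Omega|w(\lambda)$, and \eqref{levels} is proved.

Fix $m\geq m_0$ and, for large $n$, let $u_n$ be a solution with energy $\mathfrak c_{m,s_n}$. Since $w'(1)=a^2/2$, \eqref{levels} and \eqref{Jchi} show that every limit point of $\cI_{s_n}(u_n)$ lies within $C$ of $\frac{a^2|\Omega|}N\ln m$, with $C$ independent of $m$. So (A) holds along a subsequence, and the estimate for $\cP(E_m)$ follows from $2c_N=4/(N|B_1|)$.

Given $b\in[0,a]$, let $\lambda\in[1,k]$ satisfy $\beta(\lambda)=b$. For large $n$, choose integers $m_n\to\infty$ with $(C_2m_n^{2/N})^{s_n}<k$ and $m_n^{2s_n/N}\to\lambda$, and let $u_n$ be a solution with energy $\mathfrak c_{m_n,s_n}<0$. By \eqref{levels}, $\cI_{s_n}(u_n)\to\infty$ and $J_{s_n}(u_n)\to|\Omega|w(\lambda)$. By Theorem \ref{thm:main}, (B) holds with this $b$.
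\end{proof}

\end{document}
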